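\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Iscr}{\mathcal{I}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\afr}{\mathfrak{a}}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[A short proof of the incidence criterion]{A short proof of the incidence criterion for adjacent strata of the Hilbert scheme of points on $\PP^2$}
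\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert functions divide the Hilbert scheme of $n$ points on $\PP^2$ into strata. For two Hilbert functions with no third one in between, a theorem of Guerimand, completed by De Naeghel and Van den Bergh, decides when one stratum lies in the closure of the other.

We give a short and elementary proof of this theorem. The required deformation is written down explicitly, by inserting a Koszul matrix into a Hilbert--Burch matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

We work over an algebraically closed field $k$ of characteristic zero and write $A=k[x,y,z]$. Fix $n\ge 1$. A point of the Hilbert scheme $\Hilb_n(\PP^2)$ is a finite subscheme $X\subset\PP^2$ of length $n$. We denote its ideal sheaf by $\Iscr_X$, its saturated graded ideal by $I_X$, and the Hilbert function of $A/I_X$ by $h_X$. The functions $h_X$ are called the \emph{Hilbert functions of degree $n$}. No distinction will be made between a function on $\ZZ$ and its generating series in the variable $t$.

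A series $\varphi$ is a Hilbert function of degree $n$ exactly when $s=(1-t)\varphi$ is a \emph{Castelnuovo function of weight $n$} \cite{Davis,GMR,GP}. This means that $s=\sum_{i\ge0}s_it^i$ has integer coefficients with sum $n$, and that for some $\sigma\ge1$
\begin{equation}\label{eq:cast}
s_i=i+1\quad\text{for } 0\le i<\sigma,\qquad s_{\sigma-1}\ge s_\sigma\ge s_{\sigma+1}\ge\cdots\ge0 .
\end{equation}
One pictures $s$ as a diagram with $s_i$ squares in column $i$.

The subschemes with Hilbert function $\varphi$ form a smooth, connected, locally closed subvariety $H_\varphi$ of $\Hilb_n(\PP^2)$ \cite{Gotzmann,DVideal}, and by \cite{DVideal}
\begin{equation}\label{eq:dim}
\dim H_\varphi=1+n+\sum_i s_i(s_{i+1}-s_{i+2}).
\end{equation}
The \emph{incidence problem} asks for which pairs one has $H_\varphi\subset\overline{H_\psi}$; see \cite{BH,DV} for background. By semicontinuity it is necessary that $\varphi\le\psi$ coefficientwise.

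Two further necessary conditions, for $\varphi\neq\psi$, were put forward by Guerimand \cite{Guerimand}. Let $\Tscr$ be the tangent bundle of $\PP^2$ and set $t_X(l)=h^0(\PP^2,\Iscr_X\otimes\Tscr(l))$. This number is upper semicontinuous in $X$. Its generic value on $H_\varphi$, which is also its minimum there, is denoted by $t_\varphi(l)$. The conditions are
\begin{align}
&\text{the \emph{dimension condition}:} && \dim H_\varphi<\dim H_\psi, \label{eq:dimcond}\\
&\text{the \emph{tangent condition}:} && t_\varphi(l)\ge t_\psi(l)\quad\text{for all } l. \label{eq:tancond}
\end{align}
As in \cite{DV}, a pair $\varphi<\psi$ of Hilbert functions of degree $n$ is said to have \emph{length zero} when no Hilbert function of degree $n$ lies strictly between them. Our purpose is to give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.5]{DV}}]\label{thm:main}
For a pair $(\varphi,\psi)$ of length zero, the inclusion $H_\varphi\subset\overline{H_\psi}$ is equivalent to the conjunction of \eqref{eq:dimcond} and \eqref{eq:tancond}.
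\end{theorem}

Guerimand obtained this by geometric methods for all pairs outside a class which he called ``type zero''. The general case is due to De Naeghel and Van den Bergh. They choose a non-saturated ideal $J$ inside the ideal $I$ of a generic point of $H_\varphi$, and compare $\operatorname{Ext}^1_A(J,J)$ with the tangent space to a moduli space of pairs $(J,I)$. This produces a first order deformation of $J$ which $I$ cannot follow, and they extend it to a one-parameter family.

We write down a family directly. If $f$ is a column of three forms without common zero and $K$ is the skew-symmetric matrix of their Koszul relations, then
\begin{equation}\label{eq:idea}
\begin{pmatrix}N&U\\ V&Q+\theta^{-1}K\end{pmatrix}
\qquad\text{degenerates to}\qquad
\begin{pmatrix}N&Uf\\ f^TV&f^TQf\end{pmatrix}
\end{equation}
as $\theta\to0$, at the level of the finite schemes defined by the maximal minors (Proposition~\ref{prop:koszul}). So it suffices to bring the Hilbert--Burch matrix of $X\in H_\varphi$ into the shape on the right, with $f^T=(x,y,z^m)$ for a suitable $m$. Counting equations shows that \eqref{eq:dimcond} and \eqref{eq:tancond} make this possible. The argument applies to every $X\in H_\varphi$, generic or not. It needs no Ext groups, duality, moduli of pairs, Bertini theorem, Chow rings or infinitesimal deformations.

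No result of \cite{DV} or \cite{Guerimand} is assumed below, but we owe several ideas to them. The description of length zero pairs in \S\ref{sec:length} is Guerimand's, and the rest of \S\ref{sec:BC} is an abridged form of the computations in \cite[\S3]{DV}. The quotient $A/(x,y,z^m)$ is the truncated point module of \cite[\S4.1]{DV}, where its Koszul resolution is also used. The equations of Proposition~\ref{prop:point} occur in \cite[\S4.4]{DV}, where they serve to make $\operatorname{Ext}^1_A(J,J)$ large. Finally, deforming a complex by placing a parameter between two equal summands is a known device: see \cite[\S5]{DV} and, for space curves, \cite{HMP,Kleppe}. What we add is the degeneration \eqref{eq:idea}, and the observation that those equations provide exactly the shape it requires.

\section{Outline of the proof}

\subsection{Hilbert--Burch matrices}
Consider a matrix $M$ representing a degree preserving map
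\[
\textstyle\bigoplus_j A(-j)^{b_j}\longrightarrow\bigoplus_i A(-i)^{a_i}.
\]
We say that $M$ has $a_i$ \emph{rows of degree $i$} and $b_j$ \emph{columns of degree $j$}. These meet in an $a_i\times b_j$ block $M(i,j)$ of forms of degree $j-i$. Put $q_M=\sum_i(a_i-b_i)t^i$. We call $M$ \emph{balanced} if it has one more row than columns and the row degrees have the same sum as the column degrees. Equivalently, $(1-t)^2$ divides $1-q_M$.

A graded ideal of $A$ is saturated if and only if its projective dimension is at most one. Hence the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud} gives the following.
\begin{itemize}
\item[(HB1)] For $X\in\Hilb_n(\PP^2)$, the minimal free resolution of $I_X$ is given by a single injective balanced matrix $M$, whose maximal minors generate $I_X$.
\item[(HB2)] If the maximal minors of a balanced matrix $M$ define a finite subscheme $X\subset\PP^2$, then $M$ is injective with cokernel $I_X$.
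\end{itemize}
In both situations
\begin{equation}\label{eq:series}
(1-t)^3h_X=1-q_M .
\end{equation}
A matrix as in (HB1) is called a \emph{Hilbert--Burch matrix} of $X$, and its numbers $a_i$, $b_i$ are the \emph{Betti numbers} of $X$. Minimality means that $M(i,j)=0$ for $j\le i$.

\subsection{Four equivalent conditions}
From now on $(\varphi,\psi)$ is a pair of length zero, with Castelnuovo functions $s$ and $\tilde s$. We will see in Proposition~\ref{prop:length} that
\begin{equation}\label{eq:uv}
\psi=\varphi+t^u+t^{u+1}+\cdots+t^v
\end{equation}
with $1\le u\le v$. Put
\[
m=v-u+1,\qquad c_i=1+s_{i-1}-s_i\quad(i\ge0).
\]
The $c_i$ are non-negative by \eqref{eq:cast}. Dividing \eqref{eq:series} by $1-t$ shows that the Betti numbers of any $X\in H_\varphi$ satisfy
\begin{equation}\label{eq:c}
c_i=\sum_{j\le i}(a_j-b_j).
\end{equation}
We compare the following statements.

\begin{condition}
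The closure of $H_\psi$ contains $H_\varphi$.
\end{condition}

\begin{condition}
Both \eqref{eq:dimcond} and \eqref{eq:tancond} are satisfied.
\end{condition}

\begin{condition}
Every $X\in H_\varphi$ has $a_u>0$ and $b_{v+3}>0$. Moreover
\[
c_{u-1}+c_{v+3}\le
\begin{cases}
2&\text{if } m=2,\\
1&\text{if } m\ge3.
\end{cases}
\]
\end{condition}

\begin{condition}
Every $X\in H_\varphi$ has, in suitable coordinates $x,y,z$, a Hilbert--Burch matrix with a row of degree $u$ and a column of degree $v+3$ whose entries all lie in $\afr=(x,y,z^m)$, and whose common entry lies in $\afr^2$.
\end{condition}

Theorem~\ref{thm:main} follows from the cycle
\[
A\Rightarrow B\Rightarrow C\Rightarrow D\Rightarrow A .
\]
The first step is immediate. If Condition A holds, then $H_\varphi$ lies in $\overline{H_\psi}\setminus H_\psi$, which gives \eqref{eq:dimcond}. Also, the closed set $\{X\mid t_X(l)\ge t_\psi(l)\}$ contains $H_\psi$ and therefore $H_\varphi$, which gives \eqref{eq:tancond}. The other three steps take one section each.

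\section{The implication $B\Rightarrow C$}\label{sec:BC}

\subsection{The length zero condition}\label{sec:length}

\begin{propositions}[{cf.\ \cite[Proposition 2.1.7]{Guerimand}}]\label{prop:length}
There are integers $1\le u\le v$ for which \eqref{eq:uv} holds. If $u<v$, then
\begin{equation}\label{eq:plateau}
c_{u+1}=c_{u+2}=\cdots=c_{v+1}=1 .
\end{equation}
\end{propositions}

\begin{proof}
Say that column $i\ge1$ of $s$ \emph{can gain} a square if $s_i<s_{i-1}$ or $s_i=s_{i-1}=i$, and that column $j$ \emph{can lose} one if $s_j>s_{j+1}$. For such columns with $i<j$, the function $s+t^i-t^j$ again has the form \eqref{eq:cast}. Thus $\varphi+t^i+\cdots+t^{j-1}$ is a Hilbert function of degree $n$.

Let $[u,v]$ be the first maximal interval of integers on which $\psi>\varphi$. Then $u\ge1$, $s_{u-1}=\tilde s_{u-1}$ and $s_u<\tilde s_u$. Since either $\tilde s_u\le\tilde s_{u-1}$ or $(\tilde s_{u-1},\tilde s_u)=(u,u+1)$, column $u$ can gain a square. From $\psi(v+1)=\varphi(v+1)$ we get $\tilde s_{v+1}<s_{v+1}\le v+2$ and $s_{v+2}\le\tilde s_{v+2}$. In particular $\tilde s$ is non-increasing from $v+1$ on, so
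\[
s_{v+2}\le\tilde s_{v+2}\le\tilde s_{v+1}<s_{v+1}
\]
and column $v+1$ can lose a square. Hence $\varphi+t^u+\cdots+t^v$ is a Hilbert function. It is at most $\psi$, and so it equals $\psi$.

Now let $u<v$ and suppose that $s_j>s_{j+1}$ for some $j\in[u,v]$. If $j=u$, move a square from column $v+1$ to column $u+1$. If $j>u$, move one from column $j$ to column $u$. Either move gives a Hilbert function strictly between $\varphi$ and $\psi$, which is impossible. As $s$ is non-increasing from $u$ on, we conclude that $s_u=\cdots=s_{v+1}$. This is \eqref{eq:plateau}.
\end{proof}

\subsection{The dimension condition}

\begin{propositions}\label{prop:dim}
Let $m\ge2$. Put $e=1$ if $m=2$ and $e=0$ if $m\ge3$. Then
\[
\dim H_\psi-\dim H_\varphi=2+e-c_{u-1}-c_{v+3}.
\]
\end{propositions}

\begin{proof}
We substitute $\tilde s=s+t^u-t^{v+1}$ in the quadratic expression \eqref{eq:dim}. Its partial derivative with respect to $s_i$, for $i\ge1$, is
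\[
s_{i+1}-s_{i+2}+s_{i-1}-s_{i-2}=c_{i+2}-c_{i-1}.
\]
The only second order contribution comes from the monomial $s_us_{v+1}$, whose coefficient is $-e$. So the dimension changes by $(c_{u+2}-c_{u-1})-(c_{v+3}-c_v)+e$, and $c_{u+2}=c_v=1$ by \eqref{eq:plateau}.
\end{proof}

\subsection{The tangent condition}

\begin{propositions}\label{prop:tan}
If \eqref{eq:tancond} holds, then every $X\in H_\varphi$ has $a_u>0$ and $b_{v+3}>0$.
\end{propositions}

\begin{proof}
Tensor the exact sequence of vector bundles $0\to\Tscr\to\Oscr(2)^3\to\Oscr(3)\to0$ with $\Iscr_X(l-3)$. It shows that $H^0(\Iscr_X\otimes\Tscr(l-3))$ is the kernel of the map $(x,y,z)\colon (I_X)_{l-1}^{\oplus3}\to(I_X)_l$. The cokernel of this map has dimension $a_l$, so
\[
t_X(l-3)=3\dim(I_X)_{l-1}-\dim(I_X)_l+a_l .
\]
The same formula holds for a generic $Y\in H_\psi$, whose Betti numbers we call $\tilde a_i$, $\tilde b_i$. By \eqref{eq:uv}, the difference $\dim(I_X)_l-\dim(I_Y)_l$ is $1$ for $u\le l\le v$ and $0$ otherwise. Taking $l=u$ and $l=v+3$, the inequalities $t_X\ge t_\varphi\ge t_\psi=t_Y$ therefore give
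\[
a_u\ge\tilde a_u+1,\qquad a_{v+3}\ge\tilde a_{v+3}.
\]
The coefficient of $t^{v+3}$ in $(1-t)^3(\psi-\varphi)$ is $-1$, so \eqref{eq:series} yields
\[
b_{v+3}=1+\tilde b_{v+3}+(a_{v+3}-\tilde a_{v+3})\ge1. \qedhere
\]
\end{proof}

Together, Propositions~\ref{prop:dim} and~\ref{prop:tan} show that Condition C follows from Condition~B.

\section{The implication $C\Rightarrow D$}

Suppose that Condition C is satisfied. We fix $X\in H_\varphi$ and a Hilbert--Burch matrix $M$ of $X$.

If $m=1$, then any row of degree $u$ and any column of degree $v+3$ will do. Indeed, all entries of $M$ lie in $\afr=(x,y,z)$, and the common entry is a cubic form. For the rest of this section let $m\ge2$.

\subsection{The shape of the matrix}
The next inequality is well known; see for example \cite[Theorem C]{DVideal}.

\begin{lemmas}
For $i>u$ we have $a_i<c_i$ and $b_i<c_{i-1}$.
\end{lemmas}

\begin{proof}
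The ideal $I_X$ has $r=\sum_{j<i}a_j$ minimal generators of degree less than $i$, and $r\ge a_u>0$. The module of relations between them has rank $r-1$. By minimality, the columns of $M$ of degree at most $i$ are such relations, and they are linearly independent. Hence $r-\sum_{j\le i}b_j>0$. By \eqref{eq:c} this number equals both $c_i-a_i$ and $c_{i-1}-b_i$.
\end{proof}

In combination with \eqref{eq:plateau} the lemma gives
\begin{equation}\label{eq:gap}
a_i=0\quad\text{for } u<i<v+2,\qquad b_j=0\quad\text{for } u+1<j<v+3,
\end{equation}
and in combination with \eqref{eq:c} it gives
\begin{equation}\label{eq:sizes}
b_{u+1}<c_u\le a_u+c_{u-1},\qquad a_{v+2}<c_{v+2}\le b_{v+3}+c_{v+3}.
\end{equation}
It also shows that $c_{v+3}\ge1$, so that $c_{u-1}\in\{0,1\}$ by Condition C.

\subsection{Choosing a point, a row and a column}
A subscript $p$ will denote evaluation at a set of homogeneous coordinates of $p\in\PP^2$.

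\begin{propositions}\label{prop:point}
There exist a point $p\in\PP^2$, a non-zero row vector $\lambda\in k^{a_u}$ and a non-zero column vector $\delta\in k^{b_{v+3}}$ such that
\begin{align}
\lambda\, M(u,u+1)_p&=0,\label{eq:row}\\
M(v+2,v+3)_p\,\delta&=0,\label{eq:col}\\
\lambda\, M(u,v+3)_p\,\delta&=0\qquad\text{if } m\ge3.\label{eq:corner}
\end{align}
\end{propositions}

\begin{proof}
Let $W$ be a closed subset of a product of projective spaces, and impose $r\le\dim W$ multihomogeneous equations, each of positive degree in every factor. Then the solution set in $W$ is non-empty, of dimension at least $\dim W-r$. Indeed, each equation is a hyperplane section in a Segre--Veronese embedding, so \cite[Theorem I.7.2]{Hartshorne} applies.

Let $P\subset\PP^2$ be the set of points for which \eqref{eq:row} has a solution $\lambda\ne0$. If $b_{u+1}<a_u$, then $P=\PP^2$. Otherwise \eqref{eq:sizes} forces $c_{u-1}=1$ and $b_{u+1}=a_u$, and $P$ is the zero set of the form $\det M(u,u+1)$ of degree $a_u>0$. In both cases $P$ is closed and $\dim P\ge2-c_{u-1}$.

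On $P\times\PP^{b_{v+3}-1}$, the system \eqref{eq:col} consists of $a_{v+2}\le(b_{v+3}-1)+c_{v+3}$ bilinear equations. Since $2-c_{u-1}-c_{v+3}\ge0$ by Condition C, its solution set is non-empty, of dimension at least $2-c_{u-1}-c_{v+3}$. The same is then true of the closed set of triples $(\lambda,p,\delta)\in\PP^{a_u-1}\times\PP^2\times\PP^{b_{v+3}-1}$ satisfying \eqref{eq:row} and \eqref{eq:col}, which maps onto it. If $m\ge3$, this dimension is positive by Condition C. We may then also impose \eqref{eq:corner}, which is a single equation of degree $(1,m+2,1)$.
\end{proof}

\subsection{Verifying Condition D}
Choose coordinates in which $p=(0:0:1)$. Then $\afr=(x,y,z^m)$ contains all forms vanishing at $p$ and all forms of degree at least~$m$. After scalar changes of basis in $A(-u)^{a_u}$ and $A(-v-3)^{b_{v+3}}$, we may assume that $\lambda$ and $\delta$ are standard basis vectors. They single out a row of degree $u$ and a column of degree $v+3$.

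By \eqref{eq:gap}, a non-zero entry of this row or column is either linear or of degree at least $v+3-u=m+2$. The linear ones vanish at $p$, by \eqref{eq:row} and \eqref{eq:col}. So all these entries lie in $\afr$.

The common entry has degree $m+2$. A monomial of this degree other than $z^{m+2}$ lies in $(x,y)^2$ or in $(x,y)z^m$, hence in $\afr^2$. If $m=2$, then $z^{m+2}$ lies in $\afr^2$ as well. If $m\ge3$, it does not occur, by \eqref{eq:corner}. This establishes Condition D.

\section{The implication $D\Rightarrow A$}

The result of this section does not involve the length zero hypothesis.

\begin{proposition}\label{prop:koszul}
Let $f_1,f_2,f_3\in A$ be forms of positive degrees $d_1,d_2,d_3$ without common zero in $\PP^2$. Put $\afr=(f_1,f_2,f_3)$ and $d=d_1+d_2+d_3$. Suppose that a Hilbert--Burch matrix $M$ of $X\in\Hilb_n(\PP^2)$ has a row of degree $u$ and a column of degree $u+d$ whose entries all lie in $\afr$, and whose common entry lies in $\afr^2$. Then
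\[
h=h_X+t^u\prod_{i=1}^3\frac{1-t^{d_i}}{1-t}
\]
is a Hilbert function of degree $n$, and $X\in\overline{H_h}$.
\end{proposition}

\begin{proof}
Put $\Gscr_1=\bigoplus_i\Oscr(-u-d_i)$, $\Gscr_2=\bigoplus_i\Oscr(-u-d+d_i)$ and
\[
f=\begin{pmatrix}f_1\\ f_2\\ f_3\end{pmatrix},\qquad
K=\begin{pmatrix}0&f_3&-f_2\\ -f_3&0&f_1\\ f_2&-f_1&0\end{pmatrix}.
\]
As $f$ vanishes nowhere, the Koszul complex
\[
0\to\Oscr(-u-d)\xrightarrow{\ f\ }\Gscr_2\xrightarrow{\ K\ }\Gscr_1\xrightarrow{\ f^T\ }\Oscr(-u)\to0
\]
is an exact sequence of vector bundles on $\PP^2$. So $K$ factors as $\Gscr_2\xrightarrow{\pi}\Escr\xrightarrow{\iota}\Gscr_1$, where $\Escr=\operatorname{coker}f=\ker f^T$ is a vector bundle of rank two.

Place the given row and column last. The hypothesis says that we can write
\[
M=\begin{pmatrix}N&Uf\\ f^TV&f^TQf\end{pmatrix}\colon\
\Fscr_1\oplus\Oscr(-u-d)\to\Fscr_0\oplus\Oscr(-u),
\]
where $\Fscr_0$, $\Fscr_1$ are sums of line bundles and $U\colon\Gscr_2\to\Fscr_0$, $V\colon\Fscr_1\to\Gscr_1$, $Q\colon\Gscr_2\to\Gscr_1$ are matrices of forms. Let $\theta$ be the coordinate on $\Aff^1$, and let $Z\subset\PP^2\times\Aff^1$ be the subscheme defined by the maximal minors of
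\[
\Phi_\theta=\begin{pmatrix}N&U&0\\ V&Q&\iota\\ 0&\pi&-\theta\end{pmatrix}\colon\
\Fscr_1\oplus\Gscr_2\oplus\Escr\to\Fscr_0\oplus\Gscr_1\oplus\Escr .
\]
We compute the fibres $Z_\theta$, using that the ideal of maximal minors is unchanged by invertible row and column operations and by the removal of an invertible direct summand.

\smallskip
\emph{The fibre at $\theta=0$.} Over an affine open subset of $\PP^2$ the Koszul complex splits. Thus $\Gscr_2=\Oscr(-u-d)\oplus\Escr$ and $\Gscr_1=\Oscr(-u)\oplus\Escr$, with $f,\iota$ the inclusions and $\pi,f^T$ the projections. In these terms
\[
\Phi_0=\begin{pmatrix}
N&Uf&\ast&0\\
f^TV&f^TQf&\ast&0\\
\ast&\ast&\ast&1\\
0&0&1&0
\end{pmatrix}.
\]
The two identity blocks clear the starred entries without affecting the upper left corner, which is $M$. Hence $Z_0=X$ as schemes. Since $Z\to\Aff^1$ is projective, it follows that $Z$ is finite over an open neighbourhood $S$ of $0$.

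\smallskip
\emph{The fibres at $\theta\in S\setminus\{0\}$.} Now the block $-\theta$ is invertible. Using it to clear $\iota$ and $\pi$, we find that $Z_\theta$ is defined by the maximal minors of the matrix of forms
\[
M_\theta=\begin{pmatrix}N&U\\ V&Q+\theta^{-1}K\end{pmatrix}\colon\
\Fscr_1\oplus\Gscr_2\to\Fscr_0\oplus\Gscr_1 .
\]
Reading off the degrees of its rows and columns gives
\[
q_{M_\theta}=q_M-t^u+\sum_it^{u+d_i}-\sum_it^{u+d-d_i}+t^{u+d}
=q_M-t^u\prod_i(1-t^{d_i}).
\]
In particular $M_\theta$ is balanced. By (HB2) and \eqref{eq:series}, the Hilbert function of $Z_\theta$ is $h$. As $h-h_X$ is a polynomial, $Z_\theta$ has length $n$.

\smallskip
Thus $Z$ is finite over the smooth curve $S$ with all fibres of length $n$, and is therefore flat over $S$. The resulting morphism $S\to\Hilb_n(\PP^2)$ sends $0$ to $X$ and all other points into $H_h$.
\end{proof}

Suppose now that Condition D is satisfied, and let $X\in H_\varphi$. Apply the proposition with $(f_1,f_2,f_3)=(x,y,z^m)$. Then $u+d=v+3$ and
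\[
h=\varphi+t^u(1+t+\cdots+t^{m-1})=\psi,
\]
so $X\in\overline{H_\psi}$. This is Condition A, and the proof of Theorem~\ref{thm:main} is complete.

\begin{example}
Take $n=17$ and
\[
\varphi=1,3,6,10,14,15,16,17,17,\dots,\qquad
\psi=1,3,6,10,14,16,17,17,17,\dots
\]
This is the pair of type zero singled out in the introduction of \cite{DV}. Here $u=5$, $v=6$ and $c_4=c_9=1$. A Hilbert--Burch matrix of $X\in H_\varphi$ has row degrees $4,5,5,5,8$ and column degrees $6,6,6,9$. For $p$ one may take any common zero of the cubic form $\det M(5,6)$ and the linear form $M(8,9)$. In passing to $M_\theta$, a row of degree $5$ is replaced by rows of degrees $6,6,7$, and the column of degree $9$ by columns of degrees $8,8,7$. Hence $q_{M_\theta}=t^4+2t^5-t^6-t^8$, which is indeed $1-(1-t)^3\psi$.
\end{example}

\end{document}
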